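\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fl}{fl}

\begin{document}

\title{Positive braids, bridge index, and meridional rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna and Morton conjectured that the bridge index of a positive braid knot equals its braid index. They proved this for twist positive L-space knots, and Himeno proved it for all twist positive knots. We prove it for the closure of every positive braid for which the Morton--Franks--Williams inequality is sharp. In fact, we show that if such a braid has $n$ strands, then the group of its closure cannot be generated by fewer than $n$ meridians. So these links, which include all twist positive knots and all Lorenz knots, also satisfy the meridional rank conjecture of Cappell and Shaneson. The proof turns a closed sequence of flags into a representation of the link group over a skew field.
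\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed braid on $n$ strands is a link in $n$-bridge position, and the group of a link in $n$-bridge position is generated by $n$ meridians. The \emph{meridional rank} $mr(L)$ of a link $L\subset S^3$ is the least number of meridians that generate its group. It is therefore related to the bridge index $br(L)$ and the braid index $i(L)$ by
\begin{equation}\label{eq:chain}
mr(L)\le br(L)\le i(L).
\end{equation}
The \emph{meridional rank conjecture} of Cappell and Shaneson \cite[Problem 1.11]{Kirby} says that the first inequality is always an equality. The second is already strict for the figure-eight knot, but positivity is expected to close the gap.

\begin{conj}[Krishna--Morton \cite{KM}]\label{conj:KM}
Every knot $K$ that is the closure of a positive braid satisfies $br(K)=i(K)$.
\end{conj}

A positive $n$-braid is \emph{twist positive} if it equals $\Delta^2\gamma$, where $\Delta^2$ is the full twist and $\gamma$ is positive. Krishna and Morton proved their conjecture for L-space knots that are closures of such braids. Himeno \cite{Himeno} removed the L-space hypothesis, using computations of Feller--Krcatovich \cite{FK}. Both proofs bound the bridge index by the knot Floer torsion order of Juh\'asz--Miller--Zemke \cite{JMZ}, and neither gives a bound on the meridional rank.

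The braid index of a twist positive knot is computed by the Morton--Franks--Williams (MFW) inequality \cite{Morton,FW}. Let $P_L(v,z)$ be the HOMFLY polynomial, with $v^{-1}P_+-vP_-=zP_0$ and value $1$ on the unknot. If $L$ is the closure of an $n$-braid of writhe $\ell$, then
\begin{equation}\label{eq:MFW}
\ell-n+1\le \min\deg_v P_L\le\max\deg_v P_L\le \ell+n-1 .
\end{equation}
Hence $MFW(L):=\frac12(\max\deg_vP_L-\min\deg_vP_L)+1$ is at most $i(L)$.

\begin{defn}
A positive $n$-braid $\beta$ is \textbf{sharp} if $MFW(\widehat\beta)=n$.
\end{defn}

Twist positive braids are sharp \cite{FW}, and so are many others. Gonz\'alez-Meneses and Manch\'on \cite{GM} showed that the sharp words are exactly those obtained from the empty word by inserting squares $\sigma_i^2$, doubling letters, and applying positive braid relations. Our main result is that sharpness alone collapses all of \eqref{eq:chain}.

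\begin{thm}\label{thm:main}
If $L$ is the closure of a sharp positive $n$-braid, then $mr(L)=br(L)=i(L)=n$.
\end{thm}

Here are two families for which the hypothesis can be read off from the braid word.

\begin{cor}\label{cor:families}
Let $\beta$ be a positive word on $n$ strands. Suppose that either
\begin{enumerate}
\item some letters of $\beta$ can be deleted so as to leave a word for $\Delta^2$, or
\item $\beta=\sigma_{i_1}^{e_1}\cdots\sigma_{i_k}^{e_k}$ with every $e_j\ge2$.
\end{enumerate}
Then $mr(\widehat\beta)=br(\widehat\beta)=i(\widehat\beta)=n$. In particular, the meridional rank conjecture holds for all twist positive knots, and hence for all Lorenz knots.
\end{cor}

In (1), the letters that form the full twist may be scattered throughout the word. The last assertion uses the theorem of Birman--Williams \cite{BW} that Lorenz knots are twist positive.

\begin{rmk}
The torsion order cannot give the bridge index of all sharp braids. For example, $\sigma_1^3\sigma_2^3\cdots\sigma_{n-1}^3$ is sharp, and its closure is alternating, so its torsion order is one.
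\end{rmk}

Theorem~\ref{thm:main} does not prove all of Conjecture~\ref{conj:KM}, because some positive braid knots are not closures of sharp positive braids \cite{MS,Stoimenow}. We return to these in Section~\ref{sec:discussion}.

The meridional rank conjecture was already known for several classes that overlap with ours. These include torus links \cite{RZ}, knots whose exterior is a graph manifold \cite{BDJW}, and twisted links \cite{BBK}. The work closest to our method is that of Cornwell \cite{Cornwell} and Cornwell--Hemminger \cite{CH}. They bound the meridional rank using complex representations that send meridians to pseudo-reflections. To find such a representation, one must solve a system of polynomial equations. We gain room by working over a skew field.

\begin{thm}\label{thm:rep}
Let $L$ be the closure of a sharp positive $n$-braid. There are an integer $r\ge1$, a skew field $D$, and a representation $\rho\colon\pi_1(S^3\setminus L)\to \GL_{rn}(D)$ such that
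\begin{enumerate}
\item $\im(\rho(m)-1)$ has dimension $r$ for every meridian $m$, and
\item these subspaces together span $D^{rn}$.
\end{enumerate}
\end{thm}

The proof has four steps. First, sharpness is equivalent to the existence of a closed sequence of flags, or \emph{gallery}, modelled on the braid word. Second, after cabling, the scheme of closed galleries has a smooth point. Third, the component through that point carries a self-correspondence that is dominant on both sides. A complex representation would come from a fixed point of this correspondence. In the last step we use a generic point instead, which is fixed up to a field automorphism $\phi$ of $\C$, and we build $\phi$ into the multiplication of $D$.

Several ingredients are borrowed. Varieties of galleries attached to positive braids go back to Deligne and Brou\'e--Michel \cite{Deligne,BM}, and they are related to the HOMFLY polynomial in \cite{STZ}. The use of $\phi$ is modelled on the role of Frobenius in the braid actions on Deligne--Lusztig varieties \cite{BM,DM}. Our moves on frames are the mutations of semi-orthogonal bases \cite{Bondal}, and our reflections are those of Wall \cite{Wall}. The inductions follow the resolution trees of \cite{FW,GM}.

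\subsection{Conventions}
\begin{itemize}
\item[$\circ$] Braid closures may have several components. A meridian is any element of the link group conjugate to a Wirtinger generator or its inverse.
\item[$\circ$] Throughout, $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$ is a positive word on $n$ strands, and $N=\binom n2$. A word is \emph{reduced} if its image in the symmetric group has length $\ell$. A \emph{rotation} of a word is a cyclic permutation of its letters.
\item[$\circ$] Varieties and schemes are over $\C$. Vector spaces over a skew field are right vector spaces.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:galleries} relates sharpness to galleries. Section~\ref{sec:smooth} produces the smooth point, and Section~\ref{sec:frames} studies the correspondence. The results above are proved in Section~\ref{sec:proof}. Section~\ref{sec:discussion} describes what remains open.

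\section{Sharpness and galleries}\label{sec:galleries}

An \emph{$r$-flag} is a chain $F=(F_0\subset\dots\subset F_n)$ of subspaces of $\C^{rn}$ with $\dim F_a=ra$. Two $r$-flags $F,F'$ are \emph{$i$-adjacent} if $F_a=F_a'$ for $a\ne i$ and $F_i\cap F_i'=F_{i-1}$.

\begin{defn}
An \textbf{$r$-gallery} of type $\beta$ is a sequence of $r$-flags $(F^0,\dots,F^\ell)$ in which $F^{j-1}$ and $F^j$ are $i_j$-adjacent for every $j$. It is \textbf{closed} if $F^\ell=F^0$. We write $Y_r(\beta)$ for the smooth variety of $r$-galleries, and $X_r(\beta)\subset Y_r(\beta)$ for the subscheme defined by $F^\ell=F^0$.
\end{defn}

When $r=1$ we omit it from the notation, and we write $\Fl$ for the variety of complete flags. A complete flag and the flags $i$-adjacent to it form a projective line. So $Y(\beta)$ is irreducible of dimension $N+\ell$. We use three standard facts.
\begin{itemize}
\item[(F1)] Rotating $\beta$ does not change the scheme $X(\beta)$.
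\item[(F2)] If $\beta$ is reduced with permutation $w$, then taking the two ends of a gallery identifies $Y(\beta)$ with the variety of pairs of flags in relative position $w$. Hence a braid relation applied to any positive word induces an isomorphism of the varieties $Y$ that preserves both ends.
\item[(F3)] If $\beta$ is not reduced, then braid relations and a rotation bring it to the form $\gamma\sigma_i^2$. Any two reduced words for the same permutation are related by braid relations.
\end{itemize}

The next lemma is a geometric form of the criterion in \cite{GM}.

\begin{lemma}\label{lem:sharp}
A positive word $\beta$ is sharp if and only if $X(\beta)\neq\emptyset$.
\end{lemma}

\begin{proof}
Positive braids attain the leftmost bound in \eqref{eq:MFW} \cite{FW}. So $\beta$ is sharp exactly when the coefficient $c(\beta)$ of $v^{\ell+n-1}$ in $(-z)^{n-1}P_{\widehat\beta}$ is nonzero. We show by induction on $\ell$ that $c(\beta)$ is a polynomial in $z$ with nonnegative coefficients, and that it is nonzero exactly when $X(\beta)\ne\emptyset$.

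For the empty word, $c=1$ and $X=\Fl$. If $\beta$ is reduced and nonempty, then $X(\beta)=\emptyset$ by (F2). Its permutation has a reduced word in which the generator of largest index occurs just once. So $\widehat\beta$ is the closure of an $(n-1)$-braid of writhe $\ell-1$, and $c(\beta)=0$ by \eqref{eq:MFW}.

Otherwise we may assume $\beta=\gamma\sigma_i^2$. The skein relation gives $c(\beta)=c(\gamma)+z\,c(\gamma\sigma_i)$. Two steps of type $i$ lead from a flag $F$ either to $F$ or to a flag $i$-adjacent to $F$, and all of these possibilities occur. So $X(\beta)$ is nonempty exactly when $X(\gamma)$ or $X(\gamma\sigma_i)$ is.
\end{proof}

For a gallery $x=(F^0,\dots,F^\ell)$, let $U(x)$ be the group of unipotent elements of $\GL_n(\C)$ that fix every $F^j$. This group is connected. Its dimension $u(x)$ is an upper semicontinuous function of $x$.

\begin{lemma}\label{lem:tangent}
Let $Y^0$ be the variety of galleries with a given first flag, and let $e\colon Y^0\to\Fl$ record the last flag. Then $de$ has rank $N-u(x)$ at $x$. If $x$ is closed, then $\dim T_xX(\beta)=\ell+u(x)$.
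\end{lemma}

\begin{proof}
Let $\mathfrak b_j\subset\mathfrak{gl}_n$ be the Borel subalgebra of $F^j$, with nilradical $\mathfrak n_j$. Applying an element of the stabilizer of $F^{j-1}$ to $F^j,\dots,F^\ell$ gives another gallery. This stabilizer is transitive on the flags $i_j$-adjacent to $F^{j-1}$, so such variations span $T_xY^0$. The image of $de$ in $\mathfrak{gl}_n/\mathfrak b_\ell$ is therefore $(\sum_j\mathfrak b_j)/\mathfrak b_\ell$. Under the trace form, the annihilator of $\sum_j\mathfrak b_j$ is $\bigcap_j\mathfrak n_j$, which is the Lie algebra of $U(x)$. This gives the rank.

Finally, $X(\beta)$ is a bundle over $\Fl$ with fibre $e^{-1}(F^0)$. So its tangent space has dimension $N+\ell-(N-u(x))$.
\end{proof}

\begin{prop}\label{prop:families}
The words in Corollary~\ref{cor:families} are sharp.
\end{prop}

\begin{proof}
For $e\ge2$, every flag is the start of a closed gallery of type $\sigma_i^e$. Concatenating such galleries proves (2).

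For (1), we show that there is a closed gallery with $u=0$. For the word consisting of two reduced words for $\Delta$, take a gallery from a flag to an opposite flag and back. By (F2) and Lemma~\ref{lem:tangent}, every positive word for $\Delta^2$ then has a closed gallery with $u=0$.

It remains to insert one letter $\sigma_i$, which after a rotation we may place at the end. Let $x$ be closed with $u(x)=0$. Then $e$ is a submersion at $x$, so some gallery near $x$ starts at $F^0$ and ends at a flag $i$-adjacent to $F^0$. It still has $u=0$, and one more step closes it.
\end{proof}

\section{Smooth points after cabling}\label{sec:smooth}

We will need a smooth point of the scheme of closed galleries, and we do not know whether a nonempty $X(\beta)$ always has one. This section shows that one appears when $r$ is allowed to grow. The idea is that a first-order deformation of an $r$-gallery is itself a $2r$-gallery.

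To a closed $r$-gallery we attach the array $d^j_{a,b}=\dim(F^0_a\cap F^j_b)$, where $0\le j\le\ell$ and $0\le a,b\le n$.

\begin{lemma}\label{lem:LP}
An integer array comes from a closed $r$-gallery of type $\beta$ if and only if:
\begin{itemize}
\item[(A1)] $d^j_{a,b}=r\min(a,b)$ whenever $j\in\{0,\ell\}$, $a\in\{0,n\}$, or $b\in\{0,n\}$;
\item[(A2)] $d^j_{a,b}-d^j_{a-1,b}-d^j_{a,b-1}+d^j_{a-1,b-1}\ge0$ for $a,b\ge1$;
\item[(A3)] for $j\geq 1$ and $i=i_j$, we have $d^j_{a,b}=d^{j-1}_{a,b}$ when $b\ne i$, and
$d^{j-1}_{a,i}+d^j_{a,i}\le d^j_{a,i-1}+d^j_{a,i+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Necessity follows from the formula for the dimension of a sum of two subspaces. For sufficiency, fix $F^0$ and suppose that $F=F^{j-1}$ has been constructed with the prescribed dimensions. Put $i=i_j$, $W=F_{i+1}/F_{i-1}$, and $A=F_i/F_{i-1}$. Let $W_a\subset W$ be the image of $F^0_a\cap F_{i+1}$. Then $W_a$ and $A\cap W_a$ have dimensions
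\[
w_a=d^j_{a,i+1}-d^j_{a,i-1}\qquad\text{and}\qquad \alpha_a=d^{j-1}_{a,i}-d^j_{a,i-1}.
\]
To construct $F^j$, we need a complement $Q$ to $A$ in $W$ with $\dim(Q\cap W_a)=q_a:=d^j_{a,i}-d^j_{a,i-1}$ for all $a$. Our hypotheses give
\[
q_0=0,\qquad q_n=r,\qquad 0\le q_a-q_{a-1}\le w_a-w_{a-1},\qquad \alpha_a+q_a\le w_a .
\]
Set $Q_0=0$ and $Q_a=Q_{a-1}+T_a$, where $T_a\subset W_a$ is a general subspace of dimension $q_a-q_{a-1}$. By the inequalities, $T_a$ meets both $W_{a-1}$ and $(A\cap W_a)+Q_{a-1}$ trivially. Inductively, $Q_a\cap W_{a-1}=Q_{a-1}$ and $Q_a\cap A=0$. So $Q=Q_n$ works. At the last step, (A1) forces $F^\ell=F^0$.
\end{proof}

\begin{prop}\label{prop:smooth}
If $X(\beta)\ne\emptyset$, then the scheme $X_r(\beta)$ has a smooth point for some $r\ge1$.
\end{prop}

\begin{proof}
The real solutions of (A1)--(A3) with $r=1$ form a nonempty compact rational polytope. The sum of the entries attains its minimum at a rational point. We clear denominators and apply Lemma~\ref{lem:LP}. This gives a closed $r$-gallery $x=(F^j)$ that minimizes
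\[
\frac1r\sum_{j,a,b}d^j_{a,b}
\]
among all closed $r$-galleries of type $\beta$ \emph{for all values of $r$}. Let $X^0\subset X_r(\beta)$ be the fibre over $F^0$. Since $X_r(\beta)$ is a bundle with fibre $X^0$, it suffices to show that $X^0$ is smooth at $x$.

Let $\Gamma\subset\GL_{rn}(\C)$ be the stabilizer of $F^0$, and let $O_j=\Gamma\cdot F^j$. Note that $O_0=O_\ell=\{F^0\}$. Let $S\subset X^0$ be the scheme-theoretic intersection of $Y_r(\beta)$ with $\prod_jO_j$. Forgetting the $i_j$-th subspace maps $O_{j-1}$ and $O_j$ onto the same $\Gamma$-orbit $O'_j$. These maps are smooth, being equivariant maps of homogeneous spaces. The scheme $S$ is open in
\[
O_0\times_{O'_1}O_1\times_{O_2'}\cdots\times_{O'_\ell}O_\ell,
\]
so it is smooth. It now suffices to prove that $T_xX^0\subset T_xS$.

Let $V=\C^{rn}$ and $V[\epsilon]=V\otimes\C[\epsilon]/(\epsilon^2)$. A vector in $T_xX^0$ is a sequence of flags $\widetilde F^j$ of free summands of $V[\epsilon]$ lifting the $F^j$. They satisfy $\widetilde F^0=\widetilde F^\ell=F^0[\epsilon]$, and $\widetilde F^{j}_b=\widetilde F^{j-1}_b$ for $b\ne i_j$. By Nakayama's lemma, $\widetilde F^{j-1}_{i_j}+\widetilde F^j_{i_j}=\widetilde F^j_{i_j+1}$. So, if we regard $V[\epsilon]$ as a complex vector space, these flags form a closed $2r$-gallery.

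Put $I^j_{a,b}=F^0_a[\epsilon]\cap\widetilde F^j_b$. Reduction modulo $\epsilon$ gives a map
\begin{equation}\label{eq:reduction}
I^j_{a,b}\longrightarrow F^0_a\cap F^j_b
\end{equation}
with kernel $\epsilon(F^0_a\cap F^j_b)$. Hence $\dim_\C I^j_{a,b}\le 2d^j_{a,b}$. By the minimality of $x$, equality holds for all $j,a,b$. Thus every map \eqref{eq:reduction} is onto.

Fix $j$, and choose a basis of $V$ adapted to both $F^0$ and $F^j$. For each basis vector $y$, take $a$ and $b$ minimal with $y\in F^0_a\cap F^j_b$, and choose a lift $y+\epsilon\,\xi(y)\in I^j_{a,b}$. The resulting linear map $\xi$ preserves $F^0$, and $\widetilde F^j=(1+\epsilon\xi)F^j[\epsilon]$. So $\widetilde F^j$ is tangent to $O_j$. This holds for each $j$, which proves $T_xX^0\subset T_xS$.
\end{proof}

We now return to complete flags. Divide $rn$ strands into $n$ consecutive blocks of size $r$. Let $\beta^{(r)}$ be obtained from $\beta$ by replacing each $\sigma_i$ with a reduced word $\tau_i$ that exchanges blocks $i$ and $i+1$, preserving the order within each. Let $\omega$ be the product of the positive full twists on the $n$ blocks.

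\begin{cor}\label{cor:cable}
If $\beta$ is sharp, then $X(\beta^{(r)}\omega)$ has a smooth point for some $r\ge1$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:sharp} and Proposition~\ref{prop:smooth}, it suffices to show that passing to the underlying $r$-flags defines a smooth surjection $X(\beta^{(r)}\omega)\to X_r(\beta)$.

Two complete flags are joined by a gallery of type $\tau_i$ exactly when their underlying $r$-flags $F,F'$ are $i$-adjacent and their refinements correspond. Here the refinements are compared through the canonical isomorphisms $F_i/F_{i-1}\cong F_{i+1}/F'_i$ and $F_{i+1}/F_i\cong F'_i/F_{i-1}$, and through the identity on the other quotients. So a gallery of type $\beta^{(r)}$ is the same as an $r$-gallery of type $\beta$ together with a refinement of its first flag.

A gallery of type $\omega$ does not change the underlying $r$-flag. By (F2), such a gallery between two given refinements amounts to a complete flag in each of the $n$ quotients, opposite to the two given ones. Such flags always exist. Therefore $X(\beta^{(r)}\omega)$ is an open subscheme of an iterated flag bundle over $X_r(\beta)$, and it meets every fibre.
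\end{proof}

\section{Framed galleries}\label{sec:frames}

In this section $\beta$ is any positive word on $n$ strands, and all flags are complete.

\subsection{Preliminaries}
A \emph{frame} is an ordered tuple $f=(f_1,\dots,f_n)$ of lines spanning $\C^n$. It has two flags, which together determine it:
\[
\fl(f)_k=f_1+\dots+f_k,\qquad \fl'(f)_k=(f_{k+1}+\dots+f_n)^\perp .
\]
Here $\perp$ refers to the bilinear form $x^Ty$. An \emph{$i$-move} replaces the lines $(\lambda,\mu)$ in positions $i,i+1$ by $(\nu,\lambda)$, where $\nu$ is any line in $\lambda+\mu$ other than $\lambda$. It changes each of the two flags to an $i$-adjacent flag.

A \emph{framed gallery} of type $\beta$ is a sequence of frames $(f^0,\dots,f^\ell)$ in which $f^j$ is obtained from $f^{j-1}$ by an $i_j$-move. Framed galleries form a smooth irreducible variety $Z(\beta)$ of dimension $2N+\ell$. Applying $\fl$ and $\fl'$ gives two maps
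\[
\pi,\pi'\colon Z(\beta)\longrightarrow Y(\beta).
\]
An $i$-move is determined by the old frame and the new flag $\fl$. It is also determined by the new frame and the old flag $\fl'$. So a point in a fibre of $\pi$ amounts to a choice of first frame with given $\fl$, and a point in a fibre of $\pi'$ amounts to a choice of last frame with given $\fl'$. Thus both maps are bundles with fibre $\C^N$.

For $g\in\GL_n(\C)$ we have $\pi(gc)=g\pi(c)$ and $\pi'(gc)=g^{-T}\pi'(c)$. The group $U(x)$ acts freely on $\pi^{-1}(x)$, with closed orbits. It acts in the same way on $\pi'^{-1}(x)$ through $g\mapsto g^{-T}$.

Let $X_0$ be an irreducible component of $X(\beta)$, and put $u_0=\dim X_0-\ell$. By Lemma~\ref{lem:tangent},
\begin{equation}\label{eq:ubound}
u(x)\ge u_0\qquad\text{for all }x\in X_0 .
\end{equation}
Define $C(X_0)=\pi^{-1}(X_0)\cap\pi'^{-1}(X_0)$. This set is invariant under the connected group $\GL_n(\C)$, and its points satisfy $f^\ell=f^0$.

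\begin{defn}
The component $X_0$ is \textbf{regular} if equality holds in \eqref{eq:ubound} for some $x\in X_0$, and hence on a dense open set. A point $c\in C(X_0)$ is \textbf{good} if the fibres of $\pi|_{C(X_0)}$ and $\pi'|_{C(X_0)}$ through $c$ both have dimension at most $u_0$ at $c$.
\end{defn}

By Lemma~\ref{lem:tangent}, every smooth point of $X(\beta)$ lies on a regular component. Goodness is an open condition, because fibre dimension is upper semicontinuous.

\begin{lemma}\label{lem:dominant}
If an irreducible component $C_0$ of $C(X_0)$ contains a good point, then $\pi$ and $\pi'$ both map $C_0$ dominantly to $X_0$.
\end{lemma}

\begin{proof}
The codimension of $X_0$ in $Y(\beta)$ is $N-u_0$. Its two preimages have the same codimension in the smooth variety $Z(\beta)$. Hence
\[
\dim C_0\ge 2N+\ell-2(N-u_0)=\dim X_0+u_0 .
\]
The general fibres of $\pi|_{C_0}$ and $\pi'|_{C_0}$ have dimension at most $u_0$, so both images are dense.
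\end{proof}

These notions are unchanged by rotating $\beta$, since they can be stated for cyclic sequences of flags and frames. They are also unchanged by braid relations. This is clear for commutations. For either of the words $\sigma_i\sigma_{i+1}\sigma_i$ and $\sigma_{i+1}\sigma_i\sigma_{i+1}$, the first and last frames $f,\tilde f$ agree outside positions $i,i+1,i+2$, and
\[
\tilde f_{i+2}=f_i,\qquad \tilde f_{i+1}\subset f_i+f_{i+1},\qquad \tilde f_i\subset f_i+f_{i+1}+f_{i+2}.
\]
So $\tilde f$ is determined by $f$ and $\fl(\tilde f)$, by the same rule for both words. The isomorphism in (F2) therefore lifts through $\pi$ to an isomorphism of the varieties $Z$ that preserves the first and last frames. The lift is compatible with $\pi'$, again by (F2). Finally, $u$ is preserved by Lemma~\ref{lem:tangent}.

\subsection{Existence of good points}

\begin{prop}\label{prop:good}
If $X_0$ is a regular component of $X(\beta)$, then $C(X_0)$ contains a good point.
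\end{prop}

\begin{proof}
We induct on $\ell$. For the empty word, $X_0=\Fl$ and $u_0=N$, so every frame is good. A nonempty reduced word has no closed galleries. By (F3), we may therefore assume that $\beta=\gamma\sigma_i^2$.

We will use the following observation. If $F$ and $F'$ are $i$-adjacent, then a unipotent element fixing $F$ also fixes $F'$ exactly when it acts trivially on $F_{i+1}/F_{i-1}$. This condition has codimension one, and it does not depend on $F'$.

\medskip
\noindent\textbf{Case 1: some point of $X_0$ has $F^{\ell-2}\ne F^\ell$.}
Forgetting $F^{\ell-1}$ makes the open set $\{F^{\ell-2}\ne F^\ell\}\subset X(\beta)$ a $\C^*$-bundle over $X(\gamma\sigma_i)$. The part of $X_0$ in this open set is the preimage of a component $X_1$. By the observation, forgetting $F^{\ell-1}$ does not change $u$. Also $\dim X_1-(\ell-1)=u_0$. So $X_1$ is regular, and by induction there is a good point $c_1\in C(X_1)$. We will deform $c_1$ to a good point of $C(X_0)$.

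Consider sequences $(f^0,\dots,f^{\ell-2},f^\ell)$ of the following kind. The frames $f^0,\dots,f^{\ell-2}$ form a framed gallery of type $\gamma$. The frame $f^\ell$ is obtained from $f^{\ell-2}$ by replacing the lines $(\lambda,\mu)$ in positions $i,i+1$ with lines $(\lambda^+,\mu^+)$ spanning the same plane, where $\lambda^+\ne\lambda$ and $\mu^+\ne\mu$. These sequences form a smooth variety $\overline Z$ of dimension $2N+\ell$. The divisor $\{\mu^+=\lambda\}$ is $Z(\gamma\sigma_i)$. Its complement is an open subset of $Z(\beta)$, the missing frame $f^{\ell-1}$ having $(\mu^+,\lambda)$ in positions $i,i+1$.

Applying $\fl$ and $\fl'$ to these sequences gives maps $\psi,\psi'\colon\overline Z\to Y(\gamma\sigma_i)$. Both are smooth: a fibre of $\psi$ has the free parameters $f^0$ and $\mu^+$, and a fibre of $\psi'$ has the free parameters $f^\ell$ and $\lambda$. Let
\[
\overline C=\psi^{-1}(X_1)\cap\psi'^{-1}(X_1).
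\]
On the divisor, $\overline C$ equals $C(X_1)$. Off the divisor, it is an open subset of $C(X_0)$. Since $X_1$ has codimension $N-u_0$ and $c_1$ is good, we have
\[
\dim_{c_1}\overline C\ge \ell+2u_0,\qquad \dim_{c_1}C(X_1)\le\dim X_1+u_0=\ell-1+2u_0 .
\]
So every neighbourhood of $c_1$ in $\overline C$ contains points off the divisor.

The maps $\pi,\pi'$ for $\beta$ extend to morphisms $\overline\pi,\overline\pi'\colon\overline Z\to\Fl^{\ell+1}$. Indeed, the $i$-th subspaces of the two flags at time $\ell-1$ are
\[
f^\ell_1+\dots+f^\ell_{i-1}+\mu^+\qquad\text{and}\qquad(\lambda+f^\ell_{i+2}+\dots+f^\ell_n)^\perp,
\]
and these make sense on all of $\overline Z$. The divisor is precisely the set where the flags of $\overline\pi$ at times $\ell-2$ and $\ell-1$ coincide. It is also precisely the set where the flags of $\overline\pi'$ at times $\ell-1$ and $\ell$ coincide. Hence the fibres of $\overline\pi|_{\overline C}$ and $\overline\pi'|_{\overline C}$ through $c_1$ lie in the divisor. There they equal the corresponding fibres in $C(X_1)$, which have dimension at most $u_0$ at $c_1$. By semicontinuity, the same bounds hold at all nearby points of $\overline C$. Any such point off the divisor is a good point of $C(X_0)$.

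\medskip
\noindent\textbf{Case 2: every point of $X_0$ has $F^{\ell-2}=F^\ell$.}
The locus $\{F^{\ell-2}=F^\ell\}\subset X(\beta)$ is a $\C$-bundle over $X(\gamma)$. So $X_0$ is the preimage of a component $X_1$ of $X(\gamma)$, and $\dim X_1-(\ell-2)=u_0+1$.

Suppose $x\in X_0$ lies over $x_1$ and $u(x)=u_0$. The observation gives $u(x_1)\le u_0+1$, and \eqref{eq:ubound} gives the reverse inequality. So $X_1$ is regular. Since $U(x)$ depends only on $x_1$, there is a dense open set $\Omega\subset X_1$ on which $u=u_0+1$, and over which $u=u_0$. By induction and Lemma~\ref{lem:dominant}, there is a good point $c_1\in C(X_1)$ with $\pi(c_1),\pi'(c_1)\in\Omega$.

Extend each point of $C(X_1)$ by the two $i$-moves
\[
(\lambda,\mu)\longrightarrow(\mu,\lambda)\longrightarrow(\lambda,\mu).
\]
This defines an equivariant isomorphism $C(X_1)\to C(X_0)$. It is onto because every point of $C(X_0)$ has $f^{\ell-2}=f^\ell$, which forces the last two moves to be those displayed. Let $c$ be the image of $c_1$, and put $x=\pi(c)$ and $x_1=\pi(c_1)$.

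Every irreducible component of the fibre of $\pi|_{C(X_1)}$ over $x_1$ is invariant under the connected group $U(x_1)$. A component through $c_1$ has dimension at most $u_0+1=\dim U(x_1)$, so it equals the closed orbit $U(x_1)c_1$. Therefore, near $c$, the fibre of $\pi|_{C(X_0)}$ over $x$ lies in $U(x_1)c$. For $g\in U(x_1)$, we have $\pi(gc)=x$ only if $g\in U(x)$. So this fibre has dimension at most $u(x)=u_0$ at $c$.

The same argument, with $g$ acting through $g^{-T}$, applies to $\pi'$. Hence $c$ is good.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Braids act on $n$-tuples of elements of any group, with $\sigma_i$ acting by
\[
(\dots,g_i,g_{i+1},\dots)\longmapsto(\dots,g_ig_{i+1}g_i^{-1},g_i,\dots).
\]
The group of $\widehat\beta$ is generated by meridians $m_1,\dots,m_n$, subject only to the relations saying that $\beta$ fixes $(m_1,\dots,m_n)$. So any tuple fixed by $\beta$ defines a representation of the link group.

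\subsection{Reflections over a skew field}
Let $\phi$ be a field automorphism of $\C$. The ring of Laurent polynomials in $t$ over $\C$, with multiplication rule $ta=\phi(a)t$, is a Noetherian domain. So it has a skew field of fractions $D$. The rules $a^*=a$ for $a\in\C$ and $t^*=t^{-1}$ respect the multiplication rule when the order of products is reversed. They therefore define an anti-involution of $D$. For $x,y\in D^n$, put
\[
\langle x,y\rangle=\sum_kx_k^*\,t\,y_k,\qquad H(x,y)=\langle x,y\rangle+\langle y,x\rangle^*=\sum_kx_k^*(t+t^{-1})y_k .
\]
Both forms are sesquilinear, and $H$ is Hermitian and nondegenerate. If $x,y\in\C^n$, then $\langle x,y\rangle=x^T\phi(y)\,t$.

For $v\in D^n$ with $q=\langle v,v\rangle\ne0$, define
\[
R_v(x)=x-v\,q^{-1}H(v,x).
\]
This linear map depends only on the line $vD$. The image of $R_v-1$ is $vD$, and its kernel is the $H$-orthogonal complement of $v$. Since $H(v,v)=q+q^*$ and $(q^*)^{-1}(q+q^*)q^{-1}=q^{-1}+(q^*)^{-1}$, the map $R_v$ preserves $H$. In particular, it is invertible.

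\begin{lemma}\label{lem:mutation}
Suppose that $\langle v,v\rangle$ and $\langle w,w\rangle$ are nonzero. Let $w'=w-va$ with $a\in D$, and suppose that $\langle w,v\rangle=\langle v,w'\rangle=0$. Then $R_vR_wR_v^{-1}=R_{w'}$.
\end{lemma}

\begin{proof}
From $\langle v,w'\rangle=0$ we get $a=\langle v,v\rangle^{-1}\langle v,w\rangle$. From $\langle w,v\rangle=0$ we get $\langle v,w\rangle=H(v,w)$. Hence $w'=R_v(w)$. The same two hypotheses give $\langle w',w'\rangle=\langle w,w'\rangle=\langle w,w\rangle$. Since $R_v$ preserves $H$,
\[
R_vR_wR_v^{-1}(x)=x-w'\langle w,w\rangle^{-1}H(w,R_v^{-1}x)=x-w'\langle w',w'\rangle^{-1}H(w',x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:product}
Let $v_1,\dots,v_r$ be linearly independent, with every $\langle v_k,v_k\rangle\ne0$. Then the image of $R_{v_1}\cdots R_{v_r}-1$ is the span of $v_1,\dots,v_r$.
\end{lemma}

\begin{proof}
The image is contained in the span. If the product fixes $x$, then
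\[
R_{v_2}\cdots R_{v_r}x-x=R_{v_1}^{-1}x-x .
\]
The left side lies in the span of $v_2,\dots,v_r$, and the right side lies in $v_1D$. So both vanish. By induction, $H(v_k,x)=0$ for all $k$. As $H$ is nondegenerate, the kernel has codimension at least $r$.
\end{proof}

\begin{prop}\label{prop:tuple}
Let $\beta$ be a positive word on $n$ strands such that $X(\beta)$ has a smooth point. Then there are an automorphism $\phi$ of $\C$ and a basis $v_1,\dots,v_n$ of $\C^n$, with every $\langle v_k,v_k\rangle\neq0$, such that $\beta$ fixes $(R_{v_1},\dots,R_{v_n})$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:good} and Lemma~\ref{lem:dominant}, there are irreducible components $X_0\subset X(\beta)$ and $C_0\subset C(X_0)$ such that $\pi,\pi'\colon C_0\to X_0$ are both dominant. These varieties and maps are defined over $\overline\Q$. Choose a complex point $c=(f^0,\dots,f^\ell)$ of $C_0$ that is generic over $\overline\Q$.

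Both $\pi(c)$ and $\pi'(c)$ are generic points of $X_0$ over $\overline\Q$. They give two embeddings of the function field $\overline\Q(X_0)$ in $\C$. This field is finitely generated over $\overline\Q$, so the two embeddings differ by an automorphism $\phi$ of $\C$. In other words, applying $\phi$ to coordinates gives
\[
\phi(\fl(f^j))=\fl'(f^j)\qquad\text{for all }j.
\]
Let $v^j_k$ span the line $f^j_k$. The last equation says that $(v^j_b)^T\phi(v^j_a)=0$ whenever $b>a$. The matrix of all these pairings is invertible and triangular, so its diagonal entries are nonzero. Thus
\[
\langle v^j_b,v^j_a\rangle=0\quad\text{for }b>a,\qquad \langle v^j_a,v^j_a\rangle\ne0 .
\]

Attach to $f^j$ the tuple $(R_{v^j_1},\dots,R_{v^j_n})$, which does not depend on the choice of spanning vectors. After rescaling, an $i$-move replaces a pair $(v,w)$ by $(w-va,v)$ with $a\in\C$. The displayed conditions for the frames before and after the move are exactly the hypotheses of Lemma~\ref{lem:mutation}. So the move changes the tuple by the action of $\sigma_i$. Since $f^\ell=f^0$, the tuple attached to $f^0$ is fixed by $\beta$.
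\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Let $\beta$ be sharp, and choose $r$ as in Corollary~\ref{cor:cable}. Apply Proposition~\ref{prop:tuple} to the word $\beta^{(r)}\omega$ on $rn$ strands. We obtain a skew field $D$ and a basis $v_1,\dots,v_{rn}$ of $D^{rn}$ whose tuple of reflections is fixed by $\beta^{(r)}\omega$. For $1\le k\le n$, put
\[
g_k=R_{v_{(k-1)r+1}}\cdots R_{v_{kr}} .
\]
On the $n$ block products of any $rn$-tuple, $\tau_i$ acts as $\sigma_i$ does, and $\omega$ acts trivially. So $\beta$ fixes $(g_1,\dots,g_n)$, and $\rho(m_k)=g_k$ defines a representation of the group of $\widehat\beta$.

By Lemma~\ref{lem:product}, $\im(g_k-1)$ is the span of the $k$-th block of basis vectors. These subspaces have dimension $r$ and together span $D^{rn}$. Finally, every meridian is conjugate to some $m_k^{\pm1}$.
\end{proof}

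\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be as in Theorem~\ref{thm:rep}. Suppose that the link group is generated by meridians $y_1,\dots,y_b$, and put $E=\sum_{k}\im(\rho(y_k)-1)$. Then $\dim E\le br$. The identities
\[
gh-1=(g-1)h+(h-1),\qquad g^{-1}-1=-(g-1)g^{-1}
\]
show that $\im(\rho(y)-1)\subset E$ for every element $y$ of the link group. Hence $E=D^{rn}$, and $b\ge n$. Combining this with \eqref{eq:chain}, we get
\[
n\le mr(L)\le br(L)\le i(L)\le n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Combine Proposition~\ref{prop:families} with Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}

By Theorem~\ref{thm:main}, a counterexample to Conjecture~\ref{conj:KM} cannot be the closure of any sharp positive braid. A positive braid knot can fail to be such a closure in two ways.

First, its MFW bound may be smaller than its braid index. Morton and Short \cite{MS} found a $2$-cable of the trefoil that is the closure of a positive $4$-braid and has $MFW=3$ and $i=4$. That knot satisfies the conjecture, by Schubert's inequality for the bridge index of satellites (see \cite[Section 5]{KM}). Second, it may have no positive braid representative on $i(K)$ strands, as in the examples of Stoimenow \cite{Stoimenow}. Our argument gives no bound in either situation, because it needs a closed gallery to begin with. The following would be the natural next step.

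\begin{conj}\label{conj:next}
Every closure $L$ of a positive braid satisfies $mr(L)\ge MFW(L)$.
\end{conj}

Some positivity hypothesis is needed both here and in Theorem~\ref{thm:main}. The figure-eight knot is the closure of a $3$-braid and has $MFW=3$, but its meridional rank is two.

Krishna and Morton also showed that a twist positive L-space knot minimizes the bridge index in its concordance class. The same holds for all twist positive knots by Himeno's argument \cite{Himeno}, since his lower bound for the torsion order depends only on the concordance invariant $\Upsilon$. That argument also covers certain quasipositive braids, which we do not treat. We do not know whether every knot that is the closure of a sharp positive braid minimizes the bridge index in its concordance class.

\end{document}
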